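\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{On Mukai's conjecture for general ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mukai's conjecture for the general polarized ruled surface of any
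genus $g\geq 2$ and any numerical type: $K_X+mA$ satisfies property $N_p$
whenever $m\geq p+4$. The same holds for the general polarized ruled surface
with invariant $e=-1$, and there the bound is optimal for all large $p$. For the
general polarized projective bundle of dimension $n$ and degree one, we obtain
property $N_p$ for $m\geq 2n+2+p$. The proof degenerates the base to a curve
with an elliptic component, and replaces the other $g-1$ handles by a single
elementary modification of the kernel bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be an ample and globally generated line bundle on a smooth complex
projective variety $X$. The section ring $R=\oplus_{k\geq0}H^0(X,L^k)$ is a
finite module over $\operatorname{Sym}H^0(X,L)$, and one asks for how many steps
its minimal free resolution is linear.

\begin{definition}[Green--Lazarsfeld, \cite{GL}]
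$L$ satisfies property $N_p$ if $\operatorname{Tor}_i(R,\C)_{i+j}=0$ for
$0\leq i\leq p$ and $j\geq2$.
\end{definition}

\noindent Thus $N_0$ says that $L$ defines a projectively normal embedding, and
$N_1$ says in addition that quadrics generate the ideal. By Green's theorem
\cite{Green}, a line bundle of degree at least $2g+1+p$ on a curve of genus $g$
satisfies $N_p$. Mukai proposed the following analogue for surfaces.

\medskip
\noindent{\bf Mukai's Conjecture.} If $A$ is an ample line bundle on a smooth
projective surface $X$, then $K_X+mA$ satisfies property $N_p$ for $m\geq p+4$.
\medskip

This is true when $A$ is very ample (Ein--Lazarsfeld \cite{EL}) or base point
free (Bangere--Lacini \cite{BL}). It is false as stated: Caucci and J.~Park
\cite{CP} recently found an ample $A$ on a product of curves of genus $2$ and
$1$ such that $K_X+5A$ is not normally generated. The problem is now to find the
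surfaces for which it holds.

Ruled surfaces were among the first test cases. Let $X$ be a geometrically ruled
surface over a curve $C$ of genus $g$, with invariant $e$ and minimal section
$C_0$ as in \cite[V.2]{H}. The case $g=1$ has been studied by Gallego and
Purnaprajna \cite{GP}, E.~Park \cite{Park1}, and Niu and Wei \cite{NW}. In
higher genus one has the following.

\begin{theorem}\label{thm:known}
Let $A$ be an ample line bundle on a ruled surface $X$ of genus $g\geq2$. Then
$K_X+mA$ satisfies property $N_p$ in each of the following cases.
\begin{enumerate}
\item {\bf (Butler, \cite{Butler})} $m\geq\max\{5,\,4p+4\}$.
\item {\bf (E.~Park, \cite{Park2})} $m\geq 2p+2g+2$.
\item {\bf (E.~Park, \cite{Park1})} $m\geq p+4$ and
$e\geq\max\{0,\frac{g-3}{2}\}$.
\end{enumerate}
\end{theorem}

\noindent The surfaces in (3) are very special. A general ruled surface comes
from a stable bundle and has $e<0$, a case left open in \cite[\S4.2]{Park1}. The
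aim of this article is to reach Mukai's bound there.

We fix notation in all dimensions. Let $\cE$ be a vector bundle of rank $n$ and
degree $d$ on $C$, and let $\pi:X=\P_C(\cE)\to C$ be the projection. After a
twist we may assume $1\leq d\leq n$. Let $H$ be the tautological class and $f$
the class of a fiber. For a line bundle $L\equiv aH+bf$ put
\[
\mu(L)=\frac{ad}{n}+b .
\]
This is the slope of $\pi_*L$ when $a\geq0$. The triples $(C,\cE,L)$ with given
$g,n,d,a,b$ form an irreducible algebraic stack. A property holds for the
\emph{general} triple if it holds on a nonempty open substack. In the same sense
we speak of the general polarized ruled surface $(X,A)$ of a given numerical
type. Our main result is

\begin{theorem}\label{thm:mukai}
Let $g\geq2$, $p\geq0$ and $m\geq p+4$. For the general polarized ruled surface
$(X,A)$ of genus $g$ and of any numerical type, $K_X+mA$ satisfies property
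$N_p$.
\end{theorem}

\noindent In particular the very general $(X,A)$ satisfies Mukai's conjecture
for all $p$ at once. The essential case is that of odd degree, where we prove
the following numerical criterion.

\begin{theorem}\label{thm:odd}
Let $g\geq2$, $n=2$ and $d=1$, and let $L\equiv aH+bf$ with
\[
a\geq p+2\qquad\text{and}\qquad \mu(L)\geq 2g+\frac p2 .
\]
Then $L$ satisfies property $N_p$
\begin{enumerate}
\item for the general triple $(C,\cE,L)$, and
\item for the general triple in which $\cE$ is an extension of a line bundle of
degree $1$ by one of degree $0$.
\end{enumerate}
\end{theorem}

\noindent The nonsplit extensions in (2) give exactly the ruled surfaces with
$e=-1$, and then $C_0\equiv H$. For these surfaces the bound is optimal in every
genus, and the obstruction is the minimal section.

\begin{corollary}\label{cor:sharp}
Let $X$ be a general ruled surface of genus $g\geq2$ with $e=-1$, let
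$A\equiv C_0$ be general, and let $m\geq\max\{4,g+1\}$. Then $K_X+mA$ satisfies
property $N_p$ if and only if $m\geq p+4$.
\end{corollary}

In arbitrary dimension we lose at most one unit of slope.

\begin{theorem}\label{thm:anyrank}
Let $g\geq2$, $n\geq2$ and $1\leq d\leq n$, and let $L\equiv aH+bf$ with
\[
a\geq p+1\qquad\text{and}\qquad \mu(L)>2g+\frac{(p+1)d}{n}.
\]
Then $L$ satisfies property $N_p$ for the general triple $(C,\cE,L)$.
\end{theorem}

\begin{corollary}\label{cor:anyrank}
Let $g\geq 2$, $d=1$ and $m\geq 2n+2+p$. For the general polarized projective
bundle $(X,A)$ of dimension $n$, $K_X+mA$ satisfies property $N_p$.
\end{corollary}

\noindent For comparison, Butler's bound for all projective bundles is
$m\geq 2n(p+1)$ when $p\geq1$.

\begin{remark}
Two features make Theorem \ref{thm:odd} difficult. First, the slope of $\pi_*L$
is only $2g+\frac p2$, which is below Green's bound $2g+1+p$. The missing half
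has to come from the stability of $\cE$. Second, $\chi(kH)\leq0$ for
$0\leq k\leq 2g-2$, so Riemann--Roch provides no sections of small multiples of
$H$, and the methods of \cite{EL} and \cite{BL} have nothing to work with when
$g$ is large.
\end{remark}

\begin{remark}
We do not prove Mukai's conjecture for every ruled surface. The curve, the
vector bundle and the line bundle are all taken to be general, and the open set
that we obtain is not explicit.
\end{remark}

The proof has three steps. Let $\cM_L$ be the kernel of the evaluation map of
$L$. Over an elliptic curve we show, by means of a map to a Grassmannian, that
$\pi_*\cM_L(H)$ is almost nef. So each factor of $\wedge^j\cM_L$ uses up one copy
of $H$, which on a surface of odd degree has slope $\frac12$ rather than $1$.
Next we attach a curve of genus $g-1$ to the elliptic curve. We choose different
limits, in the manner of Eisenbud and Harris \cite{EH}, for the two occurrences
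of $L$ in $\wedge^j\cM_L\otimes L$. Then the whole curve of genus $g-1$
contributes only one elementary modification of $\cM_L$, along one fiber and with
a quotient of rank one. Exterior powers of such a modification lose at most one
fiber, whatever $j$ is, and this gives Theorem \ref{thm:anyrank}. For Theorem
\ref{thm:odd} one fiber is too much. We reduce the loss to one half by a
calculation on a double fiber. Filtrations of $\cM_L$ by vanishing along divisors
go back to \cite{GL}, and exterior powers of elementary modifications are also
used in \cite{NW}.

The organization is as follows. In \S2 we collect the facts that we use. \S3
contains the three steps and the proofs of the results above. In \S4 we state
some questions.

\section{Preliminary}

\subsection{Notations and conventions}
We work over $\C$, and $\P(\cE)$ is the bundle of one-dimensional quotients. We
omit $\pi^*$ from the notation for bundles pulled back from the base curve. If
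$L\equiv aH+bf$, we call $a$ the \emph{fiber degree} of $L$. The canonical bundle
$K_X$ has fiber degree $-n$, and $\mu(K_X)=2g-2$. An ample $A$ has positive fiber
degree and $\mu(A)>0$. For a globally generated $L$ we define $\cM_L$ by
\[
0\to\cM_L\to H^0(X,L)\otimes\cO_X\to L\to0 .
\]
We write $\P=\P^{n-1}$, and $\cM_a$ for the kernel bundle of $\cO_\P(a)$.

\subsection{Slopes}
For a vector bundle $\cF$ on a curve, $\mu^-(\cF)$ is the least slope of a
quotient bundle. One has $\mu^-(\cF\otimes\cG)=\mu^-(\cF)+\mu^-(\cG)$, and
symmetric powers of a semistable bundle are semistable. If $\cF\to\cG$ is
generically surjective, then $\mu^-(\cG)\geq\mu^-(\cF)$. If $\mu^-(\cF)>2g-2$ then
$H^1(\cF)=0$, and if $\mu^-(\cF)>2g-1$ then $\cF$ is globally generated. See
\cite[\S\S1--2]{Butler}.

\subsection{Regularity along the fibers}
A vector bundle $\cF$ on $X$ is \emph{$k$-regular} if
$R^i\pi_*\cF((k-i)H)=0$ for all $i\geq1$. If $\pi_*L$ is globally generated and
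$L$ has positive fiber degree, then $\cM_L$ is $1$-regular. Likewise $\cM_a$ is
$1$-regular on $\P$ in the usual sense.

\begin{lemma}[{\cite[Lemma 3.2]{Butler}}]\label{lem:reg}
If $\cF$ is $k$-regular and $\cG$ is $l$-regular, then $\cF\otimes\cG$ is
$(k+l)$-regular. If both are $0$-regular, then
$\pi_*\cF\otimes\pi_*\cG\to\pi_*(\cF\otimes\cG)$ is surjective, and hence
\[
\mu^-(\pi_*(\cF\otimes\cG))\geq\mu^-(\pi_*\cF)+\mu^-(\pi_*\cG).
\]
\end{lemma}

\subsection{Vector bundles on an elliptic curve}
Let $\Gamma$ be an elliptic curve. We use the following results of Atiyah
\cite{Atiyah}. Semistable bundles on $\Gamma$ exist in every rank and degree.
Every line bundle of degree one is the determinant of a stable bundle of any
given rank. If $\cE$ is stable of rank $2$ and degree $1$, then
$S^2\cE\otimes\det\cE^{-1}$ is the sum of the three line bundles of order two. In
this case $\P(\cE)$ is the symmetric square of $\Gamma$, and the curves
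$x+\Gamma$ are sections in the class $H$.

\begin{lemma}[Pareschi--Popa, {\cite[Theorem 2.5, Proposition 2.13]{PP}}]
\label{lem:PP}
Let $\cF$ and $\cG$ be semistable bundles of positive slope on $\Gamma$, and let
$U\subset\Pic^0\Gamma$ be a nonempty open set. Then the maps
\begin{gather*}
\bigoplus_{\eta\in U}H^0(\cF\otimes\eta)\otimes H^0(\cG\otimes\eta^{-1})
\to H^0(\cF\otimes\cG),\\
\bigoplus_{\eta\in U}H^0(\cF\otimes\eta)\otimes\eta^{-1}\to\cF
\end{gather*}
are surjective.
\end{lemma}

\subsection{Cohomological interpretation of property $N_p$}
Property $N_p$ holds if
\begin{equation}\label{eq:criterion}
H^1(X,\wedge^j\cM_L\otimes L^k)=0
\end{equation}
for $1\leq j\leq p+1$ and $k\geq1$. Conversely, if $H^1(L)=0$, then $N_p$ implies
\eqref{eq:criterion} for $j=p+1$ and $k=1$. See \cite[\S1]{EL}.

\begin{lemma}\label{lem:open}
Consider an irreducible family of triples $(C,\cE,L)$ whose general member has
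$\cE$ semistable, with $a\geq1$ and $\mu(L)\geq2g$. Suppose that for one member
$L$ is globally generated, $H^1(L)=0$, and \eqref{eq:criterion} holds for
$1\leq j\leq p+1$ and $1\leq k\leq n$. Then $L$ satisfies property $N_p$ for the
general member.
\end{lemma}

\begin{proof}
Over the open set where $L$ is globally generated and $H^1(L)=0$, the bundles
$\cM_L$ fit into a vector bundle. So the given vanishings hold for the general
member by semicontinuity. For that member $L$ is ample and $H^i(L^k)=0$ for all
$i,k\geq1$. The sequences
\[
0\to\wedge^{j+1}\cM_L\to\wedge^{j+1}H^0(L)\otimes\cO_X\to\wedge^j\cM_L\otimes L\to0
\]
then embed $H^1(\wedge^j\cM_L\otimes L^k)$ in
$H^{n+1}(\wedge^{j+n}\cM_L\otimes L^{k-n})=0$ for $k>n$.
\end{proof}

\section{Main Theorems}

Throughout this section $\Gamma$ is an elliptic curve, $\cE_1$ is a semistable
bundle on $\Gamma$ of rank $n\geq2$ and degree $d\geq1$, and
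$X_1=\P_\Gamma(\cE_1)$.

\subsection{Kernel bundles over an elliptic curve}

\begin{lemma}\label{lem:elliptic}
Let $q\geq1$, and let $L$ be a line bundle on $X_1$ of fiber degree $a\geq q$
with $\mu(L)>1+qd/n$. Then
\[
\mu^-(\pi_*\cM_L(H))\geq-\frac1q .
\]
\end{lemma}

\begin{proof}
We first treat a line bundle $L_0\equiv qH+f$. Choose a stable bundle $\cQ$ on
$\Gamma$ of rank $q$ and degree $1$ such that $\cT=\cQ(H)$ has determinant $L_0$.
Put $W=H^0(X_1,\cT)$. For $\eta\in\Pic^0\Gamma$ let $v_\eta$ span the
one-dimensional space $H^0(\cQ\otimes\eta^{-1})$. Every
$\tau\in H^0(\cE_1\otimes\eta)$ gives an element $\tau v_\eta\in W$.

\smallskip
\noindent\emph{Step 1. The bundle $\cT$ is globally generated, and
$\wedge^qW\to H^0(L_0)$ is surjective.} Let $z\in X_1$ lie over $x$. By Lemma
\ref{lem:PP}, for $\eta$ in a nonempty open set some
$\tau\in H^0(\cE_1\otimes\eta)$ is nonzero at $z$, and the vectors $v_\eta(x)$ for
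these $\eta$ span $\cQ_x$. So $W$ generates $\cT$.

Now apply Lemma \ref{lem:PP} $q$ times to $\cE_1^{\otimes q}\otimes\det\cQ$, of
which $\pi_*L_0$ is a direct summand. We find that $H^0(L_0)$ is spanned by
products $\tau_1\cdots\tau_q\theta$ with
\[
\tau_i\in H^0(\cE_1\otimes\eta_i),\qquad
\theta\in H^0(\det\cQ\otimes\eta_1^{-1}\otimes\cdots\otimes\eta_q^{-1}).
\]
At the $i$-th stage we may restrict $\eta_i$ to the nonempty open set on which
$v_{\eta_1},\dots,v_{\eta_i}$ are independent at a fixed point of $\Gamma$. Since
$\theta$ is a section of a line bundle of degree one, it is then a multiple of
$v_{\eta_1}\wedge\cdots\wedge v_{\eta_q}$. Hence $\tau_1\cdots\tau_q\theta$ is a
multiple of $\tau_1v_{\eta_1}\wedge\cdots\wedge\tau_qv_{\eta_q}$.

\smallskip
\noindent\emph{Step 2. The bundle $\pi_*\cM_{L_0}(H)$ is a quotient of a sum of
copies of $\cQ^*$.} The subbundle $\cT^*\subset W^*\otimes\cO$ gives the exact
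Koszul complex
\[
\cdots\to\wedge^{q+2}W\otimes S^2\cT^*\to\wedge^{q+1}W\otimes\cT^*\to
\wedge^qW\otimes\cO\to L_0\to0 .
\]
Let $\cK$ be the kernel of the map onto $L_0$. We have
$(S^i\cT^*)(H)=S^i\cQ^*((1-i)H)$ and $R^{i-1}\pi_*\cO((1-i)H)=0$ for $i\geq2$.
Therefore $\wedge^{q+1}W\otimes\cQ^*\to\pi_*\cK(H)$ is surjective. By Step 1, $\cK$
maps onto $\cM_{L_0}$, and the kernel is a trivial bundle. So
$\pi_*\cK(H)\to\pi_*\cM_{L_0}(H)$ is surjective as well.

\smallskip
\noindent\emph{Step 3.} Write $L=L_0\otimes T$. By hypothesis $\pi_*T$ is
semistable of positive slope. Multiplication by $\tau\in H^0(T\otimes\eta)$ gives
a map
\[
\pi_*\cM_{L_0\otimes\eta^{-1}}(H)\to\pi_*\cM_L(H).
\]
By Step 2 it suffices to show that the images of these maps span the fiber at
each $x\in\Gamma$. Put $E=(\cE_1)_x$. Since $\pi_*L$ is globally generated, this
fiber is an extension
\[
0\to H^0(\pi_*L(-x))\otimes E\to(\pi_*\cM_L(H))_x\to Z_a\to0,
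\]
where $Z_a=\ker(S^aE\otimes E\to S^{a+1}E)$. There is a similar sequence for
$L_0\otimes\eta^{-1}$, with quotient $Z_q$. The left term is covered, by Lemma
\ref{lem:PP} applied to $\pi_*T$ and to $\pi_*L_0(-x)$, which has slope $qd/n>0$.
The right term is spanned by the elements $he\otimes e'-he'\otimes e$ with
$h\in S^{a-1}E$, so $Z_a=S^{a-q}E\cdot Z_q$. The values $\tau(x)$ span
$S^{a-q}E$, again by Lemma \ref{lem:PP}, so the right term is covered too.
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $q$ and $L$ be as in Lemma \ref{lem:elliptic}, and let $i\geq0$. If $\cG$ is
a $0$-regular vector bundle on $X_1$ with $\mu^-(\pi_*\cG)>i/q$, then
\[
H^1(X_1,\wedge^i\cM_L\otimes\cG(iH))=0 .
\]
\end{corollary}

\begin{proof}
The bundle is a direct summand of $\cM_L(H)^{\otimes i}\otimes\cG$. By Lemmas
\ref{lem:reg} and \ref{lem:elliptic}, the latter is $0$-regular and its direct
image has $\mu^->0$.
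\end{proof}

\subsection{The degeneration}\label{sub:degeneration}
Fix a point $y\in\Gamma$, a coordinate $t$ on a disc centered at $y$, and a
holomorphic frame of $\cE_1$ on this disc. Let $F\subset X_1$ be the fiber over
$y$. Given $g\geq2$, $a\geq1$ and $b$, let
\[
L_1=\cO_{X_1}(aH+\mathfrak bf),\qquad \deg\mathfrak b=b-g+1 .
\]
Moving the divisor $\mathfrak b$ and shrinking the disc, we may assume that they
are disjoint. Over the disc, the frame identifies $X_1$ with a product with fiber
$\P$, and $L_1$ with $\cO_\P(a)$. Put $V=H^0(X_1,L_1)$ and $S=H^0(\P,\cO(a))$.
Each $s\in V$ has an expansion
\[
s=s_0+s_1t+\cdots,\qquad s_i\in S .
\]
Assume that $\mu(L_1)>2$. Then $s\mapsto(s_0,s_1)$ maps $V$ onto $S\oplus S$. On
$F=\P$ define
\[
\cN=\ker\bigl(V\otimes\cO_\P\xrightarrow{(s_0,s_1)}\cO_\P(a)^{\oplus2}\bigr).
\]
This is the sum of $\cM_a^{\oplus2}$ and a trivial bundle, so it is $1$-regular.
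Hence
\begin{equation}\label{eq:N}
H^1(\P,(\wedge^j\cN)(l))=0\qquad\text{for } l\geq j-1 .
\end{equation}
Moreover $\cN$ is a subbundle of corank one in $\cM_{L_1}|_F$. Let
$\cM'\subset\cM_{L_1}$ be the sheaf of sections whose restriction to $F$ lies in
$\cN$. It is locally free. Because the corank is one, $\wedge^j\cM'$ is the sheaf
of sections of $\wedge^j\cM_{L_1}$ whose restriction to $F$ lies in $\wedge^j\cN$.
That is, there is an exact sequence
\begin{equation}\label{eq:mod}
0\to(\wedge^j\cM_{L_1})(-F)\to\wedge^j\cM'\to\wedge^j\cN\to0 .
\end{equation}
Finally put $G_k=L_1^k(-(g-1)F)$.

\begin{proposition}\label{prop:degeneration}
Assume that $a\geq p+1$, that $\mu(L_1)>2$, and that
\begin{equation}\label{eq:goal}
H^1(X_1,\wedge^j\cM'\otimes G_k)=0\qquad(1\leq j\leq p+1,\ 1\leq k\leq n).
\end{equation}
Then there is a triple $(C,\cE,L)$ with invariants $g,n,d,a,b$ such that $L$ is
globally generated, $H^1(L)=0$, and \eqref{eq:criterion} holds for the same $j$
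and $k$. If some line subbundle of $\cE_1$ is constant in the chosen frame, then
$\cE$ has a line subbundle of the same degree.
\end{proposition}

\begin{proof}
\emph{Step 1. The family.} Let $C'$ be a smooth curve of genus $g-1$. Choose
general points $y',x_1,\dots,x_{g-1}\in C'$ and put $D=\sum x_i$. Then
\begin{equation}\label{eq:general}
h^0(D)=1,\qquad h^0(D-y')=h^1(D-y')=0,\qquad h^1((g-1)y')=0 .
\end{equation}
Let $u$ be a coordinate at $y'$. The space $H^0(D+y')$ is spanned by $1$ and a
function $h$ with principal part $1/u$ at $y'$. Since $h^0(D+y'-x_i)=1$, the
function $h$ has a pole at every $x_i$.

Identify $y$ with $y'$, and smooth the node by the plumbing $tu=\epsilon$. This
gives a proper family $\mathcal C\to\Delta$ over a disc, with smooth total space
and special fiber $\Gamma\cup C'$. The other fibers are smooth of genus $g$.
Outside the plumbing neighborhood the family is a product. We shrink $\Delta$
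whenever necessary.

Use the frame to glue $\cE_1$ to the trivial bundle on a neighborhood
$\mathcal U$ of $C'$. We get a vector bundle on $\mathcal C$, and a subbundle of
$\cE_1$ which is constant in the frame extends to a subbundle of it. On its
projectivization let
\[
\cL_0=\cO(aH)\otimes\cO_{\mathcal C}(\mathfrak b\times\Delta+D\times\Delta).
\]
On the smooth fibers this is a line bundle $L\equiv aH+bf$. On the special fiber
it restricts to $L_1$ on $X_1$ and to $\cO(D)\boxtimes\cO(a)$ on $C'\times\P$. By
\eqref{eq:general}, its cohomology on the special fiber is that of $L_1$. So the
direct image $\mathcal V$ of $\cL_0$ on $\Delta$ is free, with special fiber $V$.
On the other fibers $H^1(L)=0$, and the fiber of $\mathcal V$ is $H^0(L)$.

\smallskip
\noindent\emph{Step 2. The limit of the kernel bundle.} Over $\mathcal U$, a
section $\tilde s$ of $\mathcal V$ is an $S$-valued function with at most simple
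poles along $D\times\Delta$. Let $s\in V$ be its value at $\epsilon=0$. As
$h^0(D)=1$, the restriction of $\tilde s$ to $C'=\{t=0\}$ is the constant $s_0$.
The restriction of $(\tilde s-s_0)/\epsilon$ to $C'$ lies in $S\otimes H^0(D+y')$,
and its principal part at $y'$ is $s_1/u$ because $t/\epsilon=1/u$. Thus near
$x_i$
\[
\tilde s=s_0+\epsilon\,(s_1h+\text{constant})+O(\epsilon^2).
\]
Let $z$ be a coordinate on $C'$ at $x_i$. With respect to the generator $1/z$ of
$\cO(D)$, the section $\tilde s$ is therefore
\begin{equation}\label{eq:linear}
s_0z+c_is_1\epsilon+(\text{terms of order}\geq2\text{ in }z,\epsilon),
\qquad c_i\neq0 .
\end{equation}

Blow up $\mathcal C$ at the points $(x_i,0)$, with exceptional curves $P_i$, and
pull everything back. The new special fiber is the reduced curve $\Gamma\cup Y$,
where $Y=C'\cup\bigcup P_i$. Over it lies $X_0=X_1\cup(Y\times\P)$, the two parts
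being glued along $F$. Put $\cL=\cL_0(-\sum P_i)$. Its restriction to $Y\times\P$
is $B\boxtimes\cO(a)$, where $B$ is trivial on $C'$ and has degree one on each
$P_i$. By \eqref{eq:linear}, $\mathcal V$ consists of sections of $\cL$, and the
evaluation map on $Y\times\P$ is the composite
\[
V\otimes\cO\xrightarrow{(s_0,s_1)}\C^2\otimes S\otimes\cO\to B\boxtimes\cO(a),
\]
for a surjection $\C^2\otimes\cO_Y\to B$. Hence $\mathcal V$ generates $\cL$. The
kernel $\cM$ of the evaluation map is a vector bundle. It restricts to $\cM_L$ on
the smooth fibers and to $\cM_{L_1}$ on $X_1$. The kernel of
$\C^2\otimes\cO_Y\to B$ is $B^{-1}$, so on $Y\times\P$ we have
\begin{equation}\label{eq:Y}
0\to\cO_Y\boxtimes\cN\to\cM|_{Y\times\P}\to B^{-1}\boxtimes\cO(a)\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 3. The vanishing.} As a limit of $L^k$ we take not $\cL^k$ but
\[
\cG=\cL_0^k\otimes\cO((g-1)\Gamma).
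\]
It restricts to $G_k$ on $X_1$. On $Y\times\P$ it restricts to
$B'\boxtimes\cO(ka)$, where $B'$ is $\cO(kD+(g-1)y')$ on $C'$ and is trivial on the
$P_i$. By semicontinuity it suffices to show that
$\cF=(\wedge^j\cM\otimes\cG)|_{X_0}$ has no $H^1$.

By \eqref{eq:Y} there is a surjection
\[
\cF\to\cF_1=(B^{-1}\otimes B')\boxtimes(\wedge^{j-1}\cN)((k+1)a).
\]
Its kernel consists of the sections of $\cF$ that lie in
$B'\boxtimes(\wedge^j\cN)(ka)$ on $Y\times\P$. Restrict these sections to $X_1$.
The image and the kernel of the restriction are
\[
\cF_2=\wedge^j\cM'\otimes G_k,\qquad \cF_3=B'(-y')\boxtimes(\wedge^j\cN)(ka).
\]
We have $H^1(\cF_2)=0$ by hypothesis. The bundle $B^{-1}\otimes B'$ has degree
$-1$ on each $P_i$, so by \eqref{eq:general}
\[
H^1(Y,B^{-1}\otimes B')=H^1(C',\cO((k-1)D+(g-1)y'))=0 .
\]
Also $H^1(Y,B'(-y'))=H^1(C',\cO(kD+(g-2)y'))=0$, since the degree is at least
$2g-3$ and $C'$ has genus $g-1$. By \eqref{eq:N} and the K\"unneth formula,
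$H^1(\cF_1)=H^1(\cF_3)=0$. Hence $H^1(\cF)=0$. A nearby smooth fiber, which is
algebraic by GAGA, is the required triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anyrank}]
Choose any $y$, any frame and any $L_1$, and put $q=p+1$. We have
\[
\mu(L_1)=\mu(L)-g+1>g+1+qd/n,
\]
so $\mu(L_1)>2$ and Lemma \ref{lem:elliptic} applies to $L_1$. For $j\leq q$ the
line bundle $G_k(-F-jH)$ has nonnegative fiber degree and slope at least
\[
\mu(L)-2g+1-qd/n>1\geq j/q .
\]
By Corollary \ref{cor:elliptic}, $H^1(\wedge^j\cM_{L_1}\otimes G_k(-F))=0$. Now
\eqref{eq:goal} follows from \eqref{eq:mod} and \eqref{eq:N}. We conclude by
Proposition \ref{prop:degeneration} and Lemma \ref{lem:open}.
\end{proof}

\subsection{The double fiber}
From now on $n=2$ and $d=1$, so that $\mu(H)=\frac12$. We replace \eqref{eq:mod}
by a finer filtration. The frame identifies $2F$ with
$\P^1\times\operatorname{Spec}\C[t]/(t^2)$. Regard $S$ as the space of sections of
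$L_1|_{2F}$ that do not depend on $t$, and put
\[
\cR=\ker(S\otimes\cO_{X_1}\to L_1|_{2F}).
\]
This is a $1$-regular vector bundle, which depends only on $a$, on $y$ and on the
frame modulo $t^2$. Put $L_2=L_1(-F)$. When $\mu(L_1)>2$, the map $s\mapsto s_0$
gives an exact sequence
\[
0\to\cM_{L_2}\to\cM_{L_1}\to\ker(S\otimes\cO_{X_1}\to L_1|_F)\to0 .
\]
For a local section $\sigma$ of $\cM_{L_1}$ we have
$\operatorname{ev}(\sigma_0)+t\operatorname{ev}(\sigma_1)\equiv0$ modulo $t^2$. So
$\operatorname{ev}(\sigma_1)$ vanishes on $F$ if and only if
$\operatorname{ev}(\sigma_0)$ vanishes on $2F$. In other words $\cM'$ is the
preimage of $\cR$, and we get
\begin{equation}\label{eq:R}
0\to\cM_{L_2}\to\cM'\to\cR\to0 .
\end{equation}

\begin{lemma}\label{lem:double}
The point $y$ and the frame can be chosen so that
\[
\mu^-\bigl(\pi_*(\wedge^i\cR)((i+1)H)\bigr)\geq0
\qquad\text{for all } a\geq3 \text{ and } 1\leq i\leq a+1,
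\]
and so that some line subbundle of $\cE_1$ of degree $0$ is constant in the frame.
\end{lemma}

\begin{proof}
The bundle $\wedge^i\cR$ contains $\wedge^iS\otimes\cO(-2F)$ as a subsheaf of full
rank, and $\mu((i+1)H-2F)=\frac{i-3}{2}$. This settles $i\geq3$.

For $i=1,2$ we will choose line bundles $H_i\equiv(i+1)H$. Put $W_i=H^0(H_i)$, so
that $\dim W_1=3$ and $\dim W_2=6$. Consider the condition
\begin{enumerate}
\item[$(*_i)$] for every effective divisor $\xi$ of degree $i$ on $F$, the space
$W_i$ maps onto the sections of $H_i$ on
$\xi\times\operatorname{Spec}\C[t]/(t^2)\subset2F$.
\end{enumerate}

\smallskip
\noindent\emph{Step 1. Condition $(*_i)$ implies the inequality for $i$.} A bundle
on $\Gamma$ without $H^1$ has no quotient of negative degree. So it suffices to
show that $H^1(\wedge^i\cR\otimes H_i)=0$. We have $H^1(H_i)=0$ and
\[
0\to\wedge^i\cR\to\wedge^iS\otimes\cO_{X_1}\to
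(\wedge^{i-1}\cM_a)(a)\otimes\C[t]/(t^2)\to0 .
\]
Hence we need the surjectivity of
\begin{equation}\label{eq:mult}
\wedge^iS\otimes W_i\to H^0(\P^1,(\wedge^{i-1}\cM_a)(a+i+1))^{\oplus2}.
\end{equation}

Let $\P^i$ be the space of divisors $\xi$ of degree $i$ on $\P^1$, and let $\cB$ be
the bundle on it with fibers $H^0(\xi,\cO(i+1))$. It has the resolution
\[
0\to\cO(-1)^{\oplus2}\to\cO^{\oplus(i+2)}\to\cB\to0 .
\]
Condition $(*_i)$ says that there is an exact sequence
\[
0\to\cK\to W_i\otimes\cO_{\P^i}\to\cB^{\oplus2}\to0 .
\]
Here $\cK$ has rank $i$ and determinant $\cO(-4)$. The map \eqref{eq:mult} is
obtained by twisting this sequence with $\cO(a-i+1)$ and taking global sections.
For $i=1$ this is clear. For $i=2$, the elements of $\wedge^2S$ and of
$H^0(\cM_a(a+3))$ are forms on $\P^1\times\P^1$ that vanish on the diagonal. After
division by the equation of the diagonal they become, respectively, the symmetric
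forms of bidegree $(a-1,a-1)$ and all forms of bidegree $(a+2,a-1)$. These are the
sections of $\cO_{\P^2}(a-1)$ and of $\cB(a-1)$, and in both descriptions the map is
multiplication by cubics in the first variable.

It remains to see that $H^1(\cK(a-i+1))=0$. For $i=1$ this group is
$H^1(\P^1,\cO(a-4))$, which vanishes for $a\geq3$. For $i=2$ we have
$\cK\cong\cK^*(-4)$, and so an exact sequence
\[
0\to\cB^*(-4)^{\oplus2}\to W_2^*\otimes\cO(-4)\to\cK\to0 .
\]
Thus $H^1(\cK(a-1))$ embeds in two copies of $H^2(\cB^*(a-5))=H^0(\cB(2-a))^*$.
This vanishes for $a\geq3$ by the resolution of $\cB$.

\smallskip
We now arrange $(*_1)$ and $(*_2)$. The point $y$ will be general. Start from any
frame and change it by $1+tv$, where $v\in\mathfrak{sl}_2=H^0(F,T_F)$. With the
appropriate sign of $v$, an expansion $s_0+s_1t$ becomes $s_0+(s_1+vs_0)t$. We show
that a general $v$ works.

\smallskip
\noindent\emph{Step 2. Condition $(*_1)$.} A double cover $\Gamma\to\P^1$ induces
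a finite map of symmetric squares $\phi:X_1\to\P^2$. Take $H_1=\phi^*\cO(1)$. For
general $y$, the fiber $F$ is not contained in the ramification divisor. Also
$H^0(H_1(-F))=0$, since $\pi_*H_1(-y)$ is a general twist of a semistable bundle of
degree zero. So $\phi$ embeds $F$ as a conic. Condition $(*_1)$ says that $d\phi$
kills none of the vectors $\partial_t+v(w)$, $w\in F$. This can fail only at the
finitely many ramification points $w\in F$, and at each of them for only one value
of $v(w)$.

\smallskip
\noindent\emph{Step 3. Condition $(*_2)$.} Fix a line bundle $T\equiv3H-f$. It has
slope $\frac12$ and $h^0(T)=2$. We claim that $|T|$ has no fixed component. An
effective divisor has nonnegative fiber degree and slope. So the moving part of
$|T|$ has fiber degree $l\leq3$ and slope $0$ or $\frac12$. In the first case $l$ is
$0$ or $2$, and there is at most one section by the decomposition of $S^2\cE_1$. In
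the second case there are $(l+1)/2$ sections, so $l=3$. This proves the claim.

For general $y$, the pencil $|T|$ therefore cuts out a base point free pencil of
cubics $\Lambda$ on $F$. Take $H_2=T(F)$. Since $H^1(T)=0$, the map $s\mapsto s_0$
sends $W_2$ onto the space of cubics. The sections with $s_0=0$ have $s_1$ ranging
over $\Lambda$.

Suppose that $(*_2)$ fails at $\xi$. Then there are linear forms
$\lambda_0,\lambda_1$ on $H^0(\xi,\cO(3))$, not both zero, such that
\[
\lambda_0(s_0)+\lambda_1(s_1+vs_0)=0\qquad\text{for all } s\in W_2 .
\]
We have $\lambda_1\neq0$ because cubics separate $\xi$. Moreover $\lambda_1$ kills
$\Lambda$, so $\xi$ is contained in a member of $\Lambda$. Such $\xi$ form a family
of dimension one, and only finitely many of them are nonreduced. As $\Lambda$ is
base point free, $\xi$ determines $\lambda_1$ up to a scalar, and $\lambda_1$ is not
a multiple of the evaluation at a point. Now use the equations
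\[
\lambda_1(vs_0)=-\lambda_1(s_1)\qquad\text{for all $s\in W_2$ with } s_0|_\xi=0 .
\]
If $\xi=w+w'$ is reduced, the derivatives of $s_0$ at $w$ and $w'$ can be chosen
freely, so these equations prescribe both $v(w)$ and $v(w')$. If $\xi=2w$, take
$s_0$ with a zero of order exactly two at $w$, and they prescribe $v(w)$. Hence the
bad $v$ form a set of dimension at most two in the three-dimensional space
$\mathfrak{sl}_2$.

\smallskip
\noindent\emph{Step 4. The subbundle.} Through each $w\in F$ passes a section of
$X_1$ in the class $H$. It corresponds to a line subbundle of $\cE_1$ of degree $0$.
The $v$ for which this section is constant modulo $t^2$ form an affine plane
$\{v(w)=\text{constant}\}$. These planes are distinct for distinct $w$, so one of
them contains a $v$ satisfying $(*_1)$ and $(*_2)$. A further change of the frame,
trivial modulo $t^2$, makes the section constant near $y$.
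\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Choose $y$ and the frame by Lemma \ref{lem:double}, and let $L_1$ be general in its
numerical class. Put $q=p+1$. We have
\[
\mu(L_1)\geq g+1+\frac p2>2,\qquad
\mu(L_2)\geq2+\frac p2>1+\frac q2,\qquad
\mu(G_k)\geq2+\frac p2 .
\]
In particular Lemma \ref{lem:elliptic} applies to $L_2$. Let $1\leq j\leq q$. By
\eqref{eq:R}, the bundle $\wedge^j\cM'\otimes G_k$ has a filtration with quotients
\begin{equation}\label{eq:pieces}
\wedge^{j-i}\cM_{L_2}\otimes\cG_i((j-i)H),\qquad 0\leq i\leq j,
\end{equation}
where
\[
\cG_i=(\wedge^i\cR)((i+1)H)\otimes G_k(-(j+1)H).
\]
Both factors of $\cG_i$ are $0$-regular, because $\cR$ is $1$-regular and
$a\geq p+2\geq j+1$. The second factor has slope at least
$2+\frac p2-\frac{p+2}{2}=1$.

For $i=0$ we get $\mu^-(\pi_*\cG_0)\geq\frac32>j/q$. For $i\geq1$ and $a\geq3$,
Lemmas \ref{lem:reg} and \ref{lem:double} give $\mu^-(\pi_*\cG_i)\geq1>(j-i)/q$. In
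both cases \eqref{eq:pieces} has no $H^1$, by Corollary \ref{cor:elliptic}.

There remains the case $a=2$. Then $p=0$ and $i=j=1$, and the quotient in question
is $\cR\otimes G_k$. It sits in the sequence
\[
0\to S\otimes G_k(-2F)\to\cR\otimes G_k\to\cM_2(2k)\otimes\C[t]/(t^2)\to0 ,
\]
whose last term has no $H^1$. The bundle $\pi_*G_k(-2y)$ is semistable of
nonnegative slope, and it has no $H^1$ because $L_1$ is general.

So \eqref{eq:goal} holds. Proposition \ref{prop:degeneration} gives a triple with
the vanishings required in Lemma \ref{lem:open}, in which $\cE$ has a line
subbundle of degree $0$. This proves (1). The extensions in (2) form an irreducible
family, since the relevant $\operatorname{Ext}^1$ has constant dimension $g$. Its
general member is nonsplit, hence stable. So Lemma \ref{lem:open} gives (2) as
well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mukai}]
Put $L=K_X+mA$. It has fiber degree at least $m-2\geq p+2$, and
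$\mu(L)=2g-2+m\mu(A)$. If $A$ is general in its numerical class, then so is $L$. If
$d=1$, then $\mu(A)\geq\frac12$ and $\mu(L)\geq2g+\frac p2$, so Theorem
\ref{thm:odd} applies. If $d=2$, then $\mu(A)\geq1$ and $\mu(L)\geq2g+p+2$, so
Theorem \ref{thm:anyrank} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
By Theorem \ref{thm:odd}(2), $L=K_X+mA$ satisfies $N_{m-4}$. Put $p=m-3\geq1$. To
see that $N_p$ fails we restrict to $C_0$, as in \cite{Park1}. By adjunction
$L|_{C_0}=K_C+D$ with $\deg D=p+2\geq g$, so $D$ is effective. By \cite{GL}, such a
line bundle satisfies $N_{p-1}$ but not $N_p$, and
$H^1(\wedge^{p+1}\cM_{L|_{C_0}}\otimes L|_{C_0})\neq0$. Since
$\mu(L-C_0)>2g-2$, the bundle $\cM_L|_{C_0}$ maps onto $\cM_{L|_{C_0}}$. Hence
$H^1(C_0,\wedge^{p+1}\cM_L\otimes L)\neq0$. The bundle
$\wedge^{p+1}\cM_L\otimes L(-C_0)$ is $1$-regular, because $L(-C_0)$ has fiber
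degree $p$. So it has no $H^2$. It follows that
$H^1(X,\wedge^{p+1}\cM_L\otimes L)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anyrank}]
The bundle $L=K_X+mA$ has fiber degree at least $m-n\geq p+1$. Since
$\mu(A)\geq\frac1n$, we have $\mu(L)\geq2g-2+\frac mn>2g+\frac{p+1}{n}$. Apply
Theorem \ref{thm:anyrank}.
\end{proof}

\section{Open questions and Conjectures}

\subsection{Special surfaces}
Let $\cE$ be any stable bundle of rank $2$ and degree $1$, and let $L$ satisfy the
inequalities of Theorem \ref{thm:odd}. On every section of $X$ the degree of $L$ is
at least $\mu(L)+\frac a2\geq2g+1+p$. If $X$ contains an unramified bisection, this
curve has genus $g'=2g-1$, and the degree of $L$ on it is $2\mu(L)\geq2g'+2+p$. So
these curves satisfy Green's bound, and we expect the following.

\medskip
\noindent{\bf Conjecture 1.} Theorem \ref{thm:odd} holds for every curve $C$, every
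stable bundle $\cE$ of rank $2$ and degree $1$, and every $L$ in the given numerical
classes.
\medskip

\noindent Our proof does not cover special $L$ even on a general surface, because
the limit of $L$ on $C'$ may violate \eqref{eq:general}.

\subsection{General projective bundles}
Corollary \ref{cor:anyrank} has the expected coefficient of $p$. Its constant is
$2n+2$, whereas the analogue of Mukai's bound in dimension $n$ has the constant
$n+2$. Lemma \ref{lem:double} closes this gap for $n=2$.

\medskip
\noindent{\bf Question 2.} Does $K_X+(n+2+p)A$ satisfy property $N_p$ for the
general polarized projective bundle of dimension $n\geq3$ over a curve?
\medskip

\noindent For $g\geq3$ the general ruled surface of odd degree has no section of
self-intersection one, so the obstruction in Corollary \ref{cor:sharp} disappears.

\medskip
\noindent{\bf Question 3.} For such a surface, what is the largest $p$ for which
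$K_X+mH$ satisfies property $N_p$, as a function of $g$ and $m$?

\end{document}
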